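\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\essup}{ess\,sup}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\WADD}{\mathrm{WADD}}
\newcommand{\Lap}{\mathrm{Lap}}

\begin{document}

\title{A Short Analysis of Sequential Change Detection with Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DP-CUSUM procedure of Xie and Zhang makes the CUSUM change detector differentially private by perturbing its statistic and its threshold with Laplace noise. Their main result combines this privacy guarantee with a lower bound on the average run length to false alarm and an upper bound on the worst-case average detection delay. We give a short, self-contained proof of the whole result. The run-length bound follows because the moment generating functions of the two noises cancel. The delay bound follows because, on average, the noise suppresses at most one alarm. Both bounds come out sharper than before: the run-length bound loses its polynomial factor, and the delay bound loses its square-root term and has an explicit constant. The same arguments cover unbounded log-likelihood ratios.
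\end{abstract}

\section{Introduction}

A sequential change detector watches a data stream and raises an alarm when the distribution of the data appears to have changed. It should react quickly to a real change and rarely raise a false alarm. When the observations belong to individuals, the alarm time can itself reveal something about them. Differential privacy (DP) \cite{dwork2006} limits this leakage.

Xie and Zhang \cite{xz} introduced a private detector, DP-CUSUM, for known pre- and post-change distributions. Let $b$ be its threshold, $\epsilon$ the privacy parameter, $\Delta<\infty$ the sensitivity of the log-likelihood ratio (LLR), and $I_0$ the Kullback--Leibler information. Put $h=\min\{\epsilon/(2\Delta),1\}$. Their main result \cite[Theorems 1--3 and Lemma 2]{xz} says that the procedure is $\epsilon$-DP and that its average run length (ARL) and worst-case average detection delay (WADD) satisfy
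\begin{align}
\mathrm{ARL}&\ge \frac{e^{hb-2}}{4(b+1)^2}, && b>2, \label{eq:old-arl}\\
\WADD&\le \frac{b}{I_0}+\frac{4\Delta}{I_0^{3/2}\epsilon}\sqrt b+C, && b>0, \label{eq:old-wadd}
\end{align}
where $C$ depends only on $\Delta,\epsilon,I_0$. Consequently, for $\epsilon\ge2\Delta$, DP-CUSUM attains the first-order delay of the non-private CUSUM procedure.

In this article we reprove all of this, with \eqref{eq:old-arl} and \eqref{eq:old-wadd} replaced by the stronger bounds
\[
\mathrm{ARL}\ge \frac{e^{hb}}{2},\qquad \WADD\le\frac{b+2\Delta+\Delta/\epsilon}{I_0},\qquad b\ge0 .
\]

Our contribution consists of two observations. First, given the threshold noise $W$, a union bound shows that the ARL is at least $e^{\lambda(b+W)}/(2\Exp e^{\lambda Z})$, where $Z$ is the noise on the statistic. Since $W$ and $Z$ have the same law, averaging over $W$ removes the noise altogether. This replaces the optimization over $\lambda$, the two privacy regimes and the integral estimates in \cite{xz}. Second, whenever the LLR random walk is above the noisy threshold, the procedure stops with probability at least $1/2$. The walk therefore spends on average at most one step there before the alarm, which bounds its overshoot. The size of the noise near the stopping time never has to be estimated. That estimate is the bulk of the delay proof in \cite{xz}, where it takes a split series, the Cauchy--Schwarz and Hoeffding inequalities, and a separate proof that the delay is finite.

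Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:bounded} states the results for bounded LLR, and Section~\ref{sec:unbounded} treats unbounded LLR. The proofs are in the appendices. The only probabilistic theorem they quote is Doob's maximal inequality.

\subsection{Related Work}

The CUSUM procedure is due to Page \cite{page}. Lorden \cite{lorden} proved its asymptotic optimality and Moustakides \cite{moustakides} its exact optimality. Private change detection was studied by Cummings \emph{et al.} \cite{cummings}, and private sequential testing by Michel \emph{et al.} \cite{michel}, among others. The closest work is \cite{xz} and its multi-stream sequel \cite{zxz}. The sequel follows the same proofs and retains the polynomial factor and the square-root term. We know of no other proofs of \eqref{eq:old-arl} and \eqref{eq:old-wadd}.

Several ingredients below are borrowed. The privacy proof is the standard shift argument for AboveThreshold \cite{dworkroth}, in the form for monotone queries given by Lyu, Su and Li \cite{lyu}. We include it for completeness and claim nothing new there. From \cite{xz} we keep the conditional Chernoff and union bounds for the ARL, and the comparison with a random walk followed by Wald's identity for the delay. The CUSUM tail bound \cite{siegmund}, the restart comparison \cite{lorden}, and the truncation of increments from the elementary renewal theorem are classical. The passage from a union bound to a mean run length is also standard; see, e.g., \cite[Eq.~(7)]{ramdas}. Our count of missed alarms is similar in spirit to the count of near-threshold steps in the privacy analysis of Kaplan, Mansour and Stemmer \cite{kaplan}. First passage times of perturbed random walks have a general theory \cite{gut,aim}, which we do not need.

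\section{Preliminaries and Problem Setup}\label{sec:setup}

We use the model and the performance criteria of \cite{xz}.

\subsection{Classical Sequential Change Detection}

Let $f_0$ and $f_1$ be densities of two distinct distributions, with real-valued LLR $\ell=\log(f_1/f_0)$ on their common support. The observations $X_1,X_2,\ldots$ are independent, with density $f_0$ up to an unknown time $\tau$ and density $f_1$ afterwards. We write $\Pro_\tau$ and $\Exp_\tau$ for probability and expectation over both the data and any noise added by the procedure. Thus $\tau=\infty$ means no change, and $I_0=\Exp_0[\ell(X_1)]>0$. The ARL of an alarm time $T$ is $\Exp_\infty[T]$, and
\[
\WADD(T)=\sup_{\tau\ge0}\,\essup\,\Exp_\tau[(T-\tau)^+\mid X_1,\ldots,X_\tau].
\]
The CUSUM statistic is
\begin{equation}\label{eq:cusum}
S_t=\max_{1\le k\le t}\sum_{j=k}^t\ell(X_j),\qquad t\ge1 .
\end{equation}
For comparison, the non-private rule that stops once $S_t\ge\log\gamma$ has ARL at least $\gamma$ and WADD equal to $(1+o(1))(\log\gamma)/I_0$ as $\gamma\to\infty$ \cite{lorden}.

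\subsection{Differentially Private Sequential Change Detection}

For a fixed data sequence $x=(x_1,\ldots,x_n)$, let $\Pro(T=n\mid x)$ denote the probability, over the added noise alone, of stopping at time $n$.

\begin{definition}[$\epsilon$-DP Detection Procedure \cite{xz}]
An alarm time $T$ is $\epsilon$-DP if
\[
\Pro(T=n\mid x)\le e^\epsilon\,\Pro(T=n\mid x')
\]
for all $n\ge1$ and all sequences $x,x'$ of length $n$ that differ in at most one entry.
\end{definition}

The Laplace law $\Lap(\beta)$, $\beta>0$, has density $e^{-|z|/\beta}/(2\beta)$. A variable $Z$ with this law is symmetric, has $\Exp[Z^+]=\beta/2$, and has $\Exp[e^{\lambda Z}]=1/(1-\beta^2\lambda^2)$ for $|\lambda|<1/\beta$.

\section{DP-CUSUM with Bounded Log-Likelihood Ratio}\label{sec:bounded}

Let $W,Z_1,Z_2,\ldots$ be i.i.d.\ $\Lap(\beta)$ variables, independent of the data. The DP-CUSUM procedure with threshold $b\ge0$ stops at
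\begin{equation}\label{eq:T}
T=T(b)=\inf\{t\ge1: S_t+Z_t\ge b+W\}.
\end{equation}
Throughout this section the sensitivity is finite and determines the noise scale:
\[
\Delta=\sup_{x,y}|\ell(x)-\ell(y)|<\infty,\qquad \beta=\frac{2\Delta}{\epsilon}.
\]
Since $f_0$ and $f_1$ both integrate to one, $\ell$ takes both signs, and so $|\ell|\le\Delta$.

\begin{theorem}[DP Guarantee]\label{thm:dp}
The alarm time $T$ is $\epsilon$-DP.
\end{theorem}

We turn to false alarms. The next theorem implies \eqref{eq:old-arl} and improves it by the factor $2e^2(b+1)^2$.

\begin{theorem}[ARL of DP-CUSUM]\label{thm:arl}
Let $h=\min\{1/\beta,1\}=\min\{\epsilon/(2\Delta),1\}$. For every $b\ge0$,
\[
\Exp_\infty[T]\ge \tfrac12 e^{hb}.
\]
\end{theorem}

A target ARL $\gamma>1$ is therefore met by the closed-form threshold $b_\gamma=h^{-1}\log(2\gamma)$. For the delay, it is enough to consider a change at time zero.

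\begin{lemma}[Worst-Case Change Time]\label{lem:wadd}
$\WADD(T)=\Exp_0[T]$.
\end{lemma}

\begin{theorem}[WADD of DP-CUSUM]\label{thm:wadd}
For every $b\ge0$,
\[
\Exp_0[T]\le\frac{b+2\Delta+\Delta/\epsilon}{I_0}.
\]
\end{theorem}

This gives \eqref{eq:old-wadd} with $C=(2\Delta+\Delta/\epsilon)/I_0$ and without the square-root term. Combining the results, $T(b_\gamma)$ is $\epsilon$-DP, has ARL at least $\gamma$, and satisfies
\begin{equation}\label{eq:final}
\WADD(T(b_\gamma))\le\frac{\log(2\gamma)}{hI_0}+\frac{2\Delta+\Delta/\epsilon}{I_0}.
\end{equation}
When $\epsilon\ge2\Delta$, the right-hand side is $(\log\gamma)/I_0+O(1)$. Attaining the first-order delay of the non-private CUSUM in this way is what \cite{xz} calls first-order asymptotic optimality.

We record one by-product, which is not used elsewhere.

\begin{proposition}[ARL under Strong Privacy]\label{prop:inf}
If $\epsilon\le2\Delta$, then for every $b\ge0$,
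\[
\Exp_\infty[T]=\infty,\qquad \Pro_\infty(T=1)\ge\tfrac14e^{-h(b+\Delta)}.
\]
\end{proposition}

In this regime a fixed threshold meets every ARL constraint with bounded WADD. So \eqref{eq:final} is a comparison with CUSUM, and no matching lower bound over randomized rules holds under these criteria. The infinite mean comes from rare large values of $W$ and offers no protection against early false alarms. Related weaknesses of the ARL criterion are discussed in \cite{mei,ramdas}.

\section{$\delta$-DP-CUSUM with Unbounded Log-Likelihood Ratio}\label{sec:unbounded}

When $\Delta=\infty$, Xie and Zhang fix $\delta\in(0,1)$ and replace $\Delta$ by
\[
A_\delta=\inf\Big\{a:\max_{i=0,1}\Pro_{X\sim f_i}(2|\ell(X)|\ge a)\le\delta/2\Big\}.
\]
In this section $T$ is given by \eqref{eq:T} with $\beta=2A_\delta/\epsilon$, where $A_\delta>0$ so that the noise is defined. The following three statements recover \cite[Theorem 4 and Corollaries 1 and 2]{xz}.

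\begin{corollary}[Relaxed DP Guarantee]\label{cor:dp}
Let $X,X'$ be sequences of length $n$ whose entries are fixed and equal except at position $k$. Let each of $X_k,X_k'$ have density $f_0$ or $f_1$, the pair being independent of the noise. Then, averaging over this pair,
\[
\Exp\big[\Pro(T=n\mid X)\big]\le e^\epsilon\,\Exp\big[\Pro(T=n\mid X')\big]+\delta .
\]
\end{corollary}

\begin{corollary}[ARL of $\delta$-DP-CUSUM]\label{cor:arl}
For every $b\ge0$, $\Exp_\infty[T]\ge\frac12e^{hb}$, where now $h=\min\{\epsilon/(2A_\delta),1\}$.
\end{corollary}

\begin{corollary}[WADD of $\delta$-DP-CUSUM]\label{cor:wadd}
Suppose that $\ell(X_1)$ is $\sigma^2$-sub-Gaussian under $\Pro_0$, so that $\Exp_0[e^{\ell(X_1)}]\le e^{I_0+\sigma^2/2}$. For every $b\ge0$,
\[
\WADD(T)\le\frac{b+4\log(b+2)}{I_0}+C_0,
\]
where $C_0=(1+2A_\delta/\epsilon+4I_0+2\sigma^2-4\log I_0)/I_0$.
\end{corollary}

For every $c>0$, the function $\log(b+2)-c\sqrt b$ is bounded above on $b\ge0$. Corollary~\ref{cor:wadd} therefore implies the bound of \cite{xz}, which is \eqref{eq:old-wadd} with $A_\delta$ in place of $\Delta$ and with $C$ depending on $A_\delta,\epsilon,I_0,\sigma^2$.

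\section{Conclusion}

The performance guarantees of DP-CUSUM rest on two simple properties of its noise. The ARL bound needs the threshold and the statistic to be perturbed by variables with the same moment generating function. The delay bound needs each perturbation of the statistic to be nonnegative with probability one half. Using these properties directly shortens the proofs and sharpens both bounds. Proposition~\ref{prop:inf} suggests that the cost of strong privacy should be studied under a false-alarm criterion stricter than the ARL.

\appendices

\section{A Useful Lemma}

\begin{lemma}\label{lem:tail}
For all $t\ge1$, $y\in\mathbb R$ and $\lambda\in[0,1]$,
\[
\Pro_\infty(S_t\ge y)\le e^{-\lambda y}.
\]
\end{lemma}

\begin{proof}
Under $\Pro_\infty$, the products $L_i=\prod_{j=t-i+1}^{t}e^{\ell(X_j)}$, $1\le i\le t$, form a nonnegative martingale with mean one, and $e^{S_t}=\max_iL_i$. Doob's maximal inequality, $\Pro(\max_iL_i\ge a)\le\Exp[L_t]/a$ for $a>0$, gives $\Pro_\infty(S_t\ge y)\le\min\{1,e^{-y}\}\le e^{-\lambda y}$.
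\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Let $x,x'$ differ only at position $k$, and put $d=\ell(x'_k)-\ell(x_k)$. Primes refer to the sequence $x'$. Each sum in \eqref{eq:cusum} changes by $0$ or $d$, so
\[
d^+-|d|\le S'_t-S_t\le d^+\qquad(1\le t\le n).
\]
Take a noise vector $(W,Z_1,\ldots,Z_n)$ for which $T=n$. Add $d^+$ to $W$ and $|d|$ to $Z_n$. By the upper inequality, $x'$ raises no alarm before time $n$ under the shifted noise. By the lower inequality, it raises one at time $n$. This fixed translation reduces the noise density by a factor of at most $e^{2|d|/\beta}$. Hence
\begin{equation}\label{eq:shift}
\Pro(T=n\mid x)\le e^{2|d|/\beta}\,\Pro(T=n\mid x'),
\end{equation}
and $2|d|/\beta\le2\Delta/\beta=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arl}]
Fix $0<\lambda<h$, and let $m=\Exp[e^{\lambda Z_1}]=\Exp[e^{\lambda W}]<\infty$. Apply Lemma~\ref{lem:tail} with $y=b+w-Z_t$ and average over $Z_t$:
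\[
\Pro_\infty(S_t+Z_t\ge b+w)\le m\,e^{-\lambda(b+w)}=:p .
\]
By a union bound, $\Pro_\infty(T>s\mid W=w)\ge1-sp$ for all real $s\ge0$. Thus
\begin{equation}\label{eq:cond}
\Exp_\infty[T\mid W=w]\ge\int_0^{1/p}(1-sp)\,ds=\frac{e^{\lambda(b+w)}}{2m}.
\end{equation}
Averaging over $W$ cancels $m$ and leaves $\Exp_\infty[T]\ge e^{\lambda b}/2$. Let $\lambda\uparrow h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wadd}]
Let $T'$ be the number of steps taken by the rule \eqref{eq:T} when it is run on $(X_{\tau+t},Z_{\tau+t})_{t\ge1}$ with the same $W$. Discarding the first $\tau$ observations only removes terms from the maximum in \eqref{eq:cusum}, so $(T-\tau)^+\le T'$. Under $\Pro_\tau$, the variable $T'$ is independent of $X_1,\ldots,X_\tau$ and has mean $\Exp_0[T]$. Hence $\WADD(T)\le\Exp_0[T]$, and $\tau=0$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wadd}]
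Let $U_0=0$ and $U_t=\sum_{j=1}^t\ell(X_j)\le S_t$. Count the missed alarms:
\[
K=\#\{1\le t<T: U_t\ge b+W\}.
\]
The event $B_t=\{T\ge t,\ U_t\ge b+W\}$ is independent of $Z_t$, and on this event $Z_t\ge0$ forces $T=t$. Therefore
\begin{align*}
\Pro_0(B_t,\,T>t)&\le\Pro_0(B_t,\,Z_t<0)\\
&=\Pro_0(B_t,\,Z_t\ge0)\le\Pro_0(T=t).
\end{align*}
Summing over $t$ gives $\Exp_0[K]\le1$.

Fix $n\ge1$ and put $N=\min\{T,n\}$. Let $s$ be the last time in $\{0,\ldots,N-1\}$ with $U_s\le(b+W)^+$; it exists because $U_0=0$. Every time strictly between $s$ and $N$ is a missed alarm, so $N-s\le K+1$. Each step of $U$ is at most $\Delta$, and thus
\[
U_N\le(b+W)^++(K+1)\Delta .
\]
Since $X_t$ is independent of $\{T\ge t\}$, taking expectations in $U_N=\sum_{t=1}^n\ell(X_t)\mathbf 1\{T\ge t\}$ gives Wald's identity $\Exp_0[U_N]=I_0\Exp_0[N]$. Hence
\begin{equation}\label{eq:wald}
I_0\,\Exp_0[N]\le b+\beta/2+2\Delta .
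\end{equation}
Let $n\to\infty$ and recall that $\beta/2=\Delta/\epsilon$.
\end{proof}

This completes the proof of the main result. The remaining proofs concern the by-product and the unbounded case.

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
Here $h=1/\beta$. For $w>0$, put $u=(b+w)/\beta$ and use \eqref{eq:cond} with $\lambda=hu/(1+u)$. Then $m\le1/(1-\beta\lambda)=1+u$ and $\lambda(b+w)=u^2/(1+u)\ge u-1$. Integrating against the density of $W$,
\[
\Exp_\infty[T]\ge\int_0^\infty\frac{e^{b/\beta-1}}{4(\beta+b+w)}\,dw=\infty .
\]
For the second claim, $S_1\ge-\Delta$, so $T=1$ whenever $W\le0$ and $Z_1\ge b+\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
Inequality \eqref{eq:shift} holds for every $\beta>0$. Letting $a\downarrow A_\delta$ in the definition of $A_\delta$ shows that $2|\ell(X_k)|$ and $2|\ell(X_k')|$ each exceed $A_\delta$ with probability at most $\delta/2$. Outside an event of probability at most $\delta$ we thus have $|d|\le A_\delta$, and \eqref{eq:shift} holds with the factor $e^\epsilon$. On that event, bound $\Pro(T=n\mid X)$ by one. Now take expectations.
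\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arl}]
The proof of Theorem~\ref{thm:arl} holds for every $\beta>0$ and does not use boundedness of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wadd}]
Lemma~\ref{lem:wadd} does not use boundedness of $\ell$, so it suffices to bound $\Exp_0[T]$. Put
\[
M=I_0+\frac{\sigma^2}{2}+\log\frac{b+2}{I_0}>0,\qquad Y_t=\min\{\ell(X_t),M\}.
\]
Since $z^+\le e^z$,
\[
I_0-\Exp_0[Y_1]=\Exp_0[(\ell(X_1)-M)^+]\le\Exp_0[e^{\ell(X_1)-M}]\le\frac{I_0}{b+2}.
\]
The walk $U_t=\sum_{j=1}^tY_j$ still satisfies $U_t\le S_t$, and its steps are at most $M$. The proof of Theorem~\ref{thm:wadd}, applied to this walk, gives \eqref{eq:wald} with $\Exp_0[Y_1]$ and $M$ in place of $I_0$ and $\Delta$. Therefore
\[
\Exp_0[T]\le\frac{b+2}{b+1}\cdot\frac{b+\beta/2+2M}{I_0}\le\frac{b+1+\beta+4M}{I_0},
\]
which is the stated bound.
\end{proof}

\end{document}
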